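\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\PF}{\mathrm{PF}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\theenumi}{\roman{enumi}}

\title[A short proof of infinite log-concavity]{A short proof of infinite log-concavity\\ for polynomial P\'olya frequency sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"and\'en and Chasse determined the P\'olya frequency sequences whose iterates under $a_k\mapsto a_k^2-a_{k-1}a_{k+1}$ are all P\'olya frequency sequences interpolated by polynomials. We give a short proof of their theorem. It consists of Parseval's formula, one change of variables, and an induction by integration by parts. Neither the Grace--Walsh--Szeg\H{o} theorem, the diamond product, nor the zeros of Jacobi polynomials are needed.

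The same argument applies to a family of higher order operators.
\end{abstract}

\maketitle

\section{Introduction}

For a real sequence $A=\{a_k\}_{k=0}^\infty$, put $a_k=0$ when $k<0$, and let
$$
\LL(A)=\{a_k^2-a_{k-1}a_{k+1}\}_{k=0}^\infty .
$$
One calls $A$ \emph{infinitely log-concave} if no term of $\LL^j(A)$ is negative, for any $j\in\NN=\{0,1,2,\ldots\}$. Boros and Moll \cite{BM} conjectured this property for the rows of Pascal's triangle, and for certain sequences arising from a quartic integral. Br\"and\'en \cite{B} settled the first case by showing that $\LL$ preserves the finite sequences whose generating polynomials have only real non-positive zeros. The second case was recently settled by Xie and Zhang \cite{XZ}. McNamara and Sagan \cite[Conjecture 4.1]{MS} made the corresponding conjecture for the columns of Pascal's triangle.

The columns are examples of \emph{P\'olya frequency sequences} ($\PF$-sequences), which are the sequences for which the matrix $(a_{l-k})_{k,l\ge0}$ has no negative minor. We use the classical description of their generating functions.

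\begin{theorem}[\cite{ASW,E}]\label{edrei}
A real sequence $\{a_k\}_{k=0}^\infty$ is a $\PF$-sequence if and only if, near the origin,
\begin{equation}\label{pf}
\sum_{k=0}^\infty a_kx^k=cx^se^{\gamma x}\prod_{j\ge1}\frac{1+\alpha_jx}{1-\beta_jx},
\end{equation}
for some $s\in\NN$ and $c,\gamma,\alpha_j,\beta_j\ge0$ with $\sum_j(\alpha_j+\beta_j)<\infty$.
\end{theorem}

Br\"and\'en and Chasse \cite{BC} showed that $\LL$ does not preserve the class of all $\PF$-sequences, but does preserve three classes of $\PF$-sequences interpolated by polynomials (Theorem \ref{main} below). This proved the conjecture on the columns. Their question about $\{k^d\}_{k=0}^\infty$, which lies outside these classes, has since been answered by Xie, Zhang and Zhang \cite{XZZ} with analytic estimates and computer verification.

The only proof of Theorem \ref{main} that we know of is the original one. It first uses Wagner's diamond product \cite{W} to turn $\LL$ into a non-linear differential operator. It then follows \cite{B}, combining an identity for symmetric functions and Catalan numbers, the Grace--Walsh--Szeg\H{o} theorem, and the location of the zeros of Jacobi polynomials. In Section \ref{results} we replace all of these by two short calculations. The first writes the generating function of $\LL(A)$ as an integral, and the second shows that this integral cannot vanish. As in \cite{BC}, Theorem \ref{edrei} serves to translate between total nonnegativity and zeros. Nothing else is quoted in the proof. In Section \ref{further} we apply the argument to some related operators.

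Several ingredients have antecedents. The use of a square root in the right half-plane, together with the map $s\mapsto s+1/s$, comes from \cite{B,BC}, and the easy implication (ii) $\Rightarrow$ (iii) is argued essentially as in \cite{BC}. Our change of variables is the analogue for generating functions of the change of basis in \cite{W}. Since the Catalan numbers are the even moments of the semicircle law, \eqref{W} may be seen as an integral form of the identity in \cite{B}. The statement of Lemma \ref{nonzero} is a Lee--Yang property of the kind studied in \cite{N,LS}, and its case $\lambda=1/2$ is implicit in \cite[Section 3]{B}. What we contribute is the direct derivation of \eqref{W} and the inductive proof of Lemma \ref{nonzero}.

\section{Main results}\label{results}

A polynomial $p\in\RR[t]$ \emph{interpolates} $A$ if $a_k=p(k)$ for all $k\in\NN$. For $\ell\in\{-2,-1,0\}$, let $\A_\ell$ consist of the $\PF$-sequences interpolated by a polynomial $p$ with $p(\ell)=p(\ell+1)=0$.

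\begin{theorem}[Br\"and\'en--Chasse {\cite[Theorem 2.1]{BC}}]\label{main}
For a real sequence $A$, the following are equivalent.
\begin{enumerate}
\item Every iterate $\LL^j(A)$, $j\in\NN$, is a $\PF$-sequence interpolated by a polynomial.
\item Both $A$ and $\LL(A)$ are $\PF$-sequences, and each of $A$, $\LL(A)$, $\LL^2(A)$ is interpolated by a polynomial.
\item $A\in\A_0\cup\A_{-1}\cup\A_{-2}$.
\end{enumerate}
Furthermore, $\LL(\A_\ell)\subseteq\A_\ell$ for each $\ell\in\{-2,-1,0\}$.
\end{theorem}

For example, the column $\{\binom{k+d}{d}\}_{k=0}^\infty$ belongs to $\A_{-2}$ when $d\ge2$, so it is infinitely log-concave.

Let $\PPP_n$ be the set of real polynomials $w$ of degree at most $n$ that have no zeros in $\CC\setminus(-\infty,0]$ and satisfy $w(1)>0$. These are exactly the positive multiples of the products
\begin{equation}\label{w}
w(x)=\prod_{j=1}^n(1-\theta_j+\theta_jx),\qquad 0\le\theta_j\le1 .
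\end{equation}
We begin by describing the three classes in terms of generating functions.

\begin{lemma}\label{classes}
Let $\ell\in\{-2,-1,0\}$. A nonzero sequence belongs to $\A_\ell$ if and only if its generating function is
\begin{equation}\label{form}
\frac{x^{\ell+2}\,w(x)}{(1-x)^{n+3}}
\end{equation}
for some $n\in\NN$ and $w\in\PPP_n$.
\end{lemma}

\begin{proof}
Let $d=n+2$. For $0\le j\le d$, the coefficients of $x^j/(1-x)^{d+1}$ are interpolated by $\binom{t+d-j}{d}$, whose zeros are $j-d,\ldots,j-1$. The $n+1$ polynomials with $\ell+2\le j\le\ell+2+n$ vanish at $\ell$ and $\ell+1$, and they are linearly independent because their generating functions are. So they form a basis for the polynomials of degree at most $n+2$ that vanish at $\ell$ and $\ell+1$. Thus a sequence is interpolated by a polynomial vanishing at these two points if and only if its generating function is \eqref{form} for some $n$ and some real $w$ of degree at most $n$.

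If $w\in\PPP_n$, then \eqref{form} has the form \eqref{pf}. Conversely, suppose that \eqref{form} generates a nonzero $\PF$-sequence. By cancelling factors $1-x$ and lowering $n$, we may assume that $w(1)\ne0$. The right side of \eqref{pf} is meromorphic in $\CC$ with no zeros outside $(-\infty,0]$, so $w$ has no such zeros either. Since the sequence is nonnegative, $w$ is positive on $(0,1)$, and hence $w(1)>0$.
\end{proof}

The next lemma computes the effect of $\LL$ on the numerator.

\begin{lemma}\label{integral}
Let $A$ have generating function $F(x)=w(x)/(1-x)^{n+3}$, with $w$ as in \eqref{w}, and put $b_j(z)=1-\theta_j+\theta_jz^2$. Then $\LL(A)$ has generating function $W(x)/(1-x)^{2n+3}$, where $W$ is the real polynomial of degree at most $2n$ given by
\begin{equation}\label{W}
W(z^2)=\frac2\pi\int_{-1}^1\prod_{j=1}^n\bigl(b_j(z)^2+2b_j(z)zu+z^2\bigr)\sqrt{1-u^2}\,du,\qquad z\in\CC.
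\end{equation}
\end{lemma}

\begin{proof}
The integral is a real polynomial in $z$ of degree at most $4n$, and the substitution $u\mapsto-u$ shows that it is even. Hence $W$ is well defined.

Let $G$ be the generating function of $\LL(A)$. Both $F$ and $G$ converge in the unit disk, since their coefficients grow at most polynomially. Fix $0<r<1$. Parseval's formula, with $2\sin^2t=1-\cos2t$, gives
\begin{equation}\label{parseval}
G(r^2)=\frac1\pi\int_0^{2\pi}\sin^2t\,|F(re^{it})|^2\,dt
=\frac1{\pi r^3}\int_{|x|=r}(\Im x)^2\,|F(x)|^2\,|dx| .
\end{equation}
Substitute $x=1-1/y$. Then
$$
\Im x=\frac{\Im y}{|y|^2},\qquad |dx|=\frac{|dy|}{|y|^2},\qquad F(x)=y^3\prod_{j=1}^n(y-\theta_j),
$$
so the powers of $|y|$ cancel:
$$
(\Im x)^2\,|F(x)|^2\,|dx|=(\Im y)^2\prod_{j=1}^n|y-\theta_j|^2\,|dy| .
$$
The circle $|x|=r$ becomes $|y-1|=r|y|$, which is the circle $y=(1+re^{i\varphi})/(1-r^2)$, $0\le\varphi\le2\pi$. On it,
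$$
\Im y=\frac{r\sin\varphi}{1-r^2},\qquad |dy|=\frac{r\,d\varphi}{1-r^2},\qquad y-\theta_j=\frac{b_j(r)+re^{i\varphi}}{1-r^2}.
$$
Therefore
$$
(1-r^2)^{2n+3}G(r^2)=\frac1\pi\int_0^{2\pi}\sin^2\varphi\prod_{j=1}^n\bigl|b_j(r)+re^{i\varphi}\bigr|^2\,d\varphi=W(r^2),
$$
where the last step puts $u=\cos\varphi$. As this holds for all $0<r<1$, the lemma follows.
\end{proof}

To locate the zeros of $W$ we let the exponent of $1-u^2$ vary. Raising it by one allows us to lower the degree of the integrand by one.

\begin{lemma}\label{nonzero}
Let $\lambda>-1$, and let $P\in\CC[u]$ have no zeros in the half-plane $\Re u\ge0$. Then
$$
I_\lambda(P):=\int_{-1}^1P(u)(1-u^2)^\lambda\,du\ne0 .
$$
\end{lemma}

\begin{proof}
We use induction on $\deg P$, for all $\lambda$ at once. Nonzero constants are clear. If $\deg P\ge1$, write $P=(1+\omega u)R$, where $\Re\omega>0$, and let
$$
Q=(2\lambda+3)R+(u+\omega)R' .
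$$
Since $u(u+\omega)=(1+\omega u)-(1-u^2)$, we have
$$
\frac{d}{du}\Bigl[(1-u^2)^{\lambda+1}(u+\omega)R\Bigr]=(1-u^2)^{\lambda+1}Q-(2\lambda+2)(1-u^2)^\lambda P .
$$
Integration over $[-1,1]$ gives $(2\lambda+2)I_\lambda(P)=I_{\lambda+1}(Q)$. If $\Re u\ge0$, then every term on the right side of
$$
\frac{Q(u)}{(u+\omega)R(u)}=\frac{2\lambda+3}{u+\omega}+\sum_{\rho}\frac1{u-\rho}
$$
has positive real part, where $\rho$ runs over the zeros of $R$ with multiplicity. Hence $Q(u)\neq0$ for $\Re u\ge0$. As $\deg Q<\deg P$, induction gives $I_{\lambda+1}(Q)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with the inclusion $\LL(\A_\ell)\subseteq\A_\ell$. The operator $\LL$ fixes the zero sequence, commutes with inserting zeros at the start of a sequence, and satisfies $\LL(cA)=c^2\LL(A)$. By Lemmas \ref{classes} and \ref{integral}, it therefore suffices to show that the polynomial $W$ in \eqref{W} belongs to $\PPP_{2n}$.

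At $z=1$ the product in \eqref{W} is $(2+2u)^n$, so $W(1)>0$. Any point of $\CC\setminus(-\infty,0]$ can be written as $z^2$ with $\Re z>0$. For such $z$, the numbers
$$
s_j=\frac{b_j(z)}{z}=(1-\theta_j)\frac1z+\theta_jz
$$
have positive real part. The $j$th factor in \eqref{W} equals $z^2(s_j^2+2s_ju+1)$. It vanishes only at $u=-(s_j+1/s_j)/2$, which has negative real part. Lemma \ref{nonzero} with $\lambda=1/2$ now gives $W(z^2)\ne0$. Thus $W\in\PPP_{2n}$.

Iterating the inclusion proves (iii) $\Rightarrow$ (i), and (i) $\Rightarrow$ (ii) is trivial.

For (ii) $\Rightarrow$ (iii), suppose that $B=\{f(k)\}_{k=0}^\infty$ is a $\PF$-sequence, where $f\in\RR[t]$, and that some polynomial interpolates $\LL(B)$. We claim that
\begin{equation}\label{alt}
f(-1)=0\qquad\text{or}\qquad f(0)=f(1)=0 .
\end{equation}
The terms of $\LL(B)$ with $k\ge1$ force that polynomial to be $f(t)^2-f(t-1)f(t+1)$, and the term with $k=0$ then gives $f(-1)f(1)=0$. If $f(1)=0$ and $f\not\equiv0$, choose $k\ge1$ with $f(k+1)>0$. The minor $f(1)f(k)-f(0)f(k+1)$ is nonnegative, so $f(0)=0$. This proves \eqref{alt}.

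Now assume (ii), and let $p$ interpolate $A$. By \eqref{alt}, either $A\in\A_0$ or $p(-1)=0$. In the second case, apply \eqref{alt} to $\LL(A)$, which is interpolated by $q(t)=p(t)^2-p(t-1)p(t+1)$. We obtain
$$
0=q(-1)q(0)=-p(-2)p(0)^3 ,
$$
so $A\in\A_{-2}\cup\A_{-1}$.
\end{proof}

\section{Further non-linear operators}\label{further}

This section is not needed for Theorem \ref{main}. For $m\in\NN$, let
$$
\LL_m(A)=\Biggl\{\sum_{j=-m}^m(-1)^j\binom{2m}{m+j}a_{k-j}a_{k+j}\Biggr\}_{k=0}^\infty .
$$
Thus $\LL_0$ squares each term, and $\LL_1=2\LL$. Up to normalization, Grabarek \cite{G} studied these operators on the coefficients of real-rooted polynomials. The next result is in the spirit of \cite[Section 3]{BC}, and its case $m=0$ is a special case of Wagner's theorem on Hadamard products \cite{W}.

\begin{theorem}\label{higher}
Let $m,n,s\in\NN$ and $w\in\PPP_n$. If $x^sw(x)/(1-x)^{n+2m+1}$ is the generating function of $A$, then that of $\LL_m(A)$ is $x^sW(x)/(1-x)^{2n+2m+1}$ for some $W\in\PPP_{2n}$. In particular, all iterates of $A$ under $\LL_m$ are $\PF$-sequences.
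\end{theorem}

\begin{proof}
As before, we may assume that $s=0$ and that $w$ is given by \eqref{w}. Let $F$ and $G$ be the generating functions of $A$ and $\LL_m(A)$. Since $\sum_j(-1)^j\binom{2m}{m+j}e^{2ijt}=(2\sin t)^{2m}$, Parseval's formula gives
$$
G(r^2)=\frac{4^m}{2\pi r^{2m+1}}\int_{|x|=r}(\Im x)^{2m}\,|F(x)|^2\,|dx|,\qquad 0<r<1 .
$$
With $x=1-1/y$ we now have $F(x)=y^{2m+1}\prod_j(y-\theta_j)$, and the powers of $|y|$ cancel again. The computation in Lemma \ref{integral} yields $G(x)=W(x)/(1-x)^{2n+2m+1}$, where
$$
W(z^2)=\frac{4^m}{\pi}\int_{-1}^1\prod_{j=1}^n\bigl(b_j(z)^2+2b_j(z)zu+z^2\bigr)(1-u^2)^{m-1/2}\,du .
$$
The product is the same as in \eqref{W}, so $W\in\PPP_{2n}$ follows as in the proof of Theorem \ref{main}, using Lemma \ref{nonzero} with $\lambda=m-1/2$. The last assertion follows by iteration and Theorem \ref{edrei}.
\end{proof}

\begin{remark}
Br\"and\'en's theorem \cite{B} on finite sequences follows without any change of variables. If $F(x)=\prod_{j=1}^n(1+\rho_jx)$ with all $\rho_j>0$, then the first equality in \eqref{parseval} gives the polynomial identity
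$$
G(z^2)=\frac2\pi\int_{-1}^1\prod_{j=1}^n\bigl(\rho_j^2z^2+2\rho_jzu+1\bigr)\sqrt{1-u^2}\,du .
$$
By Lemma \ref{nonzero} this is nonzero for $\Re z>0$, so all zeros of $G$ are real and non-positive.
\end{remark}

\end{document}
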